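# An exact p-adic Lucas identity for the sporadic Apéry-like sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Straub proved Lucas-type congruences modulo $p^2$ for the fifteen sporadic Apéry-like sequences, and Pineda Montoya recently reached $p^3$. We show that, at odd primes of good reduction, these are truncations of an exact identity. It expresses $A(pn+k)$ through $A(n)$ and $A(n-1)$, with coefficients that are $p$-adic analytic in $n$, and so gives Gessel–Lucas congruences modulo every power of $p$. We deduce Dwork congruences modulo $p^{2r}$ with arbitrary offsets. We also determine, for each $r$ and almost all $p$, the minimal number of states of a linear $p$-scheme modulo $p^r$. Both problems were posed by Straub.

## 1. Introduction

### 1.1. The sequences

The sporadic sequences are the integer sequences defined by $A(-1)=0$, $A(0)=1$ and
$$(n+1)^mA(n+1)=Q(n)A(n)-C(n)A(n-1)\qquad(n\ge0),\tag{1}$$
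with the data below. We also list the modular level $N$ and a factor $C_0$ of $C$.

* **Type I** (Zagier): $m=2$, $Q=ax^2+ax+b$, $C=cx^2$, $C_0=x^2$, and $(a,b,c;N)$ is one of
$$(7,2,-8;6),\ (9,3,27;9),\ (10,3,9;6),\ (11,3,-1;5),\ (12,4,32;8),\ (17,6,72;6).$$
* **Type II** (Almkvist–Zudilin): $m=3$, $Q=(2x+1)(ax^2+ax+b)$, $C=cx^3$, $C_0=x^3$, and $(a,b,c;N)$ is one of
$$(7,3,81;6),\ (9,3,-27;9),\ (10,4,64;6),\ (11,5,125;5),\ (12,4,16;8),\ (17,5,1;6).$$
* **Type III** (Cooper): $m$ and $Q$ as in type II, $C=cx(x^2-e^{-2})$, $C_0=x(x-e^{-1})$, and $(a,b,c,e;N)$ is one of
$$(13,4,-27,3;7),\ (6,2,-64,4;10),\ (14,6,192,4;18).$$

Put $\kappa=\deg C_0$, so $\kappa=3$ in type II and $\kappa=2$ otherwise. Call a prime $p$ **good** if $p\nmid 2cN$. Every $p\ge5$ is good, apart from the four pairs (sequence, prime) with $p\mid N$. The prime $3$ is good exactly when $N\in\{5,8,10\}$.

Define rational functions $A(n;\epsilon)$ by $A(-1;\epsilon)=0$, $A(0;\epsilon)=1$ and the recurrence (1), with $n$ replaced by $n+\epsilon$ in its three coefficients. Then $A(n;0)=A(n)$, and $A'(n)=\partial_\epsilon A(n;0)$ is Straub's formal derivative. Put
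$$\tilde A(n;\epsilon)=C_0(n+\epsilon)A(n-1;\epsilon),\qquad \tilde A(n)=C_0(n)A(n-1).$$

A *linear $p$-scheme modulo $p^r$* is a finite list of sequences $A_1=A,A_2,\dots$ modulo $p^r$, called states, such that each $n\mapsto A_i(pn+k)$ with $0\le k<p$ is a linear combination of the states. Let $\mathsf s(p,r)$ be the least possible number of states.

### 1.2. Previous results

Malik and Straub [MS] proved the Lucas congruences
$$A(pn+k)\equiv A(k)A(n)\pmod p\qquad(0\le k<p).\tag{2}$$
Extending Gessel [Ge], Straub [St] proved for odd $p$ and $0\le k<p$ that
$$A(pn+k)\equiv\big(A(k)+pnA'(k)\big)A(n)\pmod{p^2},\qquad A(p^rn)\equiv A(p^{r-1}n)\pmod{p^{2r}}.\tag{3}$$
He asked for a common extension modulo $p^{2r}$ in the style of the Dwork congruences of [SvS]. He also asked for an extension modulo $p^3$, and for the value of $\mathsf s(p,r)$.

For $p\ge5$, the second congruence in (3) holds modulo $p^{3r}$ for ten of the sequences. The last case is due to Alinquant and Osburn [AO]. Liu [Li] refined it modulo $p^{3r+1}$ for a family of binomial sums containing the Apéry numbers.

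The strongest results on Straub's questions known to me are those of Pineda Montoya [PM, Theorems 1.2, 1.5–1.7].

* For a single digit $k<p$, he obtains $A(p^rn+k)$ modulo $p^{2r}$, and modulo $p^{3r}$ for the ten sequences above.
* For four other sequences, he finds $A(p^rn)-A(p^{r-1}n)$ modulo $p^{2r+1}$.
* For offsets $k<p^r$, he gives a formula involving $A(p^rn-1)$ and Taylor polynomials of degree up to $4r$.
* He determines $\mathsf s(p,2)$ and $\mathsf s(p,3)$.

For general $r$, Beukers [Be1] bounds the number of states by $O(r^{d+1})$ for constant term sequences in $d$ variables. This is $O(r^4)$ for the Apéry numbers. Shvets [Sh] shows that the number of states must tend to infinity with $r$.

### 1.3. New results

Let $I_j\subset\mathbb Z_p$ be the ideal generated by all $p^l/l!$ with $l\ge j$. For odd $p$ we have $I_j=p^j\mathbb Z_p$ when $j\le p-1$, and $v_p(I_j)\ge j(p-2)/(p-1)$ always. Put
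$$\mathcal A_i=\Big\{\sum_{j\ge0}c_jx^j:\ c_j\in I_{i+j}\Big\}.$$
These series converge on a disc of radius greater than $1$.

**Theorem 1.** *Let $A$ be a sporadic sequence and $p$ a good prime. For $0\le k<p$ there are $U_k\in\mathcal A_0$ and $W_k\in\mathcal A_\kappa$ such that, for all $n\ge0$,*
$$A(pn+k)=U_k(n)\,A(n)+W_k(n)\,C_0(n)\,A(n-1).$$
*More precisely, in $\mathbb Q_p[[\epsilon]]$,*
$$A(pn+k;p\epsilon)\equiv U_k(n+\epsilon)A(n;\epsilon)+W_k(n+\epsilon)\tilde A(n;\epsilon)\pmod{\epsilon^m}.\tag{4}$$

Write $U_k=\sum_i u_{k,i}(px)^i$ and $W_k=p^\kappa\sum_i w_{k,i}(px)^i$. Taking $n=0$ in (4) gives $u_{k,i}=[\epsilon^i]A(k;\epsilon)$ for $i<m$.

**Corollary 2.** *Let $p$ be good, $1\le j\le p-1$ and $0\le k<p$. For all $r\ge1$ and $n\ge0$,*
$$A(p^rn+k)\equiv A(p^{r-1}n)\sum_{i<j}u_{k,i}(p^rn)^i+p^\kappa\tilde A(p^{r-1}n)\sum_{i<j-\kappa}w_{k,i}(p^rn)^i\pmod{p^{jr}}.$$
*The coefficients that occur are $p$-adic integers independent of $n$ and $r$.*

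The case $j=2$ contains both congruences (3). The case $j=3$ gives a uniform proof of the supercongruences modulo $p^{3r}$ in type II. The cases $j\ge4$ go beyond the precision of [PM].

**Theorem 3.** *Let $p$ be good, $r\ge1$ and $n\ge0$. Let $k\ge0$ be arbitrary, and put $\bar k=\lfloor k/p\rfloor$.*

*(i) The number $E(k)=A'(k)A(\bar k)-p^{-1}A(k)A'(\bar k)$ is $p$-integral. The Dwork difference*
$$\mathcal D=A(p^rn+k)A(\bar k)-A(p^{r-1}n+\bar k)A(k)$$
*is divisible by $p^r$, and*
$$A(\bar k)\,\mathcal D\equiv p^rn\,E(k)\,A(p^{r-1}n+\bar k)\pmod{p^{2r}}.$$

*(ii) Suppose that $A$ has type II, $p\ge5$ and $p\nmid A(\bar k)$. Write $A(k;\epsilon)/A(\bar k;\epsilon/p)=\sum T_i\epsilon^i$. Then $T_0,T_1,T_2$ are $p$-integral and*
$$A(p^rn+k)\equiv\big(T_0+T_1p^rn+T_2p^{2r}n^2\big)A(p^{r-1}n+\bar k)\pmod{p^{3r}}.$$

Part (i) contains (3) and the Dwork congruences, as Straub requested.

**Theorem 4.** *(i) For good $p$ and $r\ge2$ we have $\mathsf s(p,r)\le 2r+2\log_p(2r)$. If $\kappa\le r<p$, then $\mathsf s(p,r)\le2r-\kappa$.*

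*(ii) For each $r\ge\kappa$, we have $\mathsf s(p,r)=2r-\kappa$ for all but finitely many $p$.*

For $r=3$ this agrees with the values $4$ and $3$ in [PM]. Unlike [St] and [PM], we do not treat the bad primes, all of which lie in $\{2,3,5,7\}$.

Theorem 1 is in the spirit of Dwork's Boyarsky principle [Dw], that Frobenius varies analytically with an exponent. The deformation $A(n;\epsilon)$ is the classical Frobenius deformation; see [BV]. Modular parametrizations were used for congruences in [Be2] and [BTY], and changes of Frobenius lift were used to control poles in [KT]. Here we expand the Frobenius structure in all derivatives of the generating function, rather than in poles. The expansion can then be reduced to two terms without introducing denominators.

## 2. Frobenius on the modular curve

Fix a sequence and a good prime $p$. Put $F=\sum A(n)t^n$ and $\theta=t\,d/dt$. Then $LF=0$, where
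$$L=\theta^m-tQ(\theta)+t^2C(\theta+1)=P(t)\theta^m+\cdots,\qquad P=1-(m-1)at+ct^2 .$$
The two roots of $P$ are distinct $p$-adic units. The operator $L$ is Fuchsian, with these local exponents.

| Type | $t=0$ | $P(t)=0$ | $t=\infty$ |
|---|---|---|---|
| I | $0,0$ | $0,0$ | $1,1$ |
| II | $0,0,0$ | $0,\frac12,1$ | $1,1,1$ |
| III | $0,0,0$ | $0,\frac12,1$ | $1-\frac1e,\ 1,\ 1+\frac1e$ |

Let $\rho$ be the smallest exponent at $\infty$.

### 2.1. The parametrization

We use the following known fact; see [Za], [C1] and the tables in [C2]. Here $q=e^{2\pi i\tau}$.

**(M)** There is a modular function $z\in q+q^2\mathbb Z[[q]]$ on $\Gamma_1(N)$, with zeros and poles only at cusps, such that $F(t(\tau))$ is a modular form of weight $m-1$ on $\Gamma_1(N)$. Here $t=\pm z$ in types I and II. In type III, for $N=7,10,18$ respectively,
$$t=\frac z{1+13z+49z^2},\qquad t=\frac z{(1+4z)^2},\qquad t=\frac z{(1+3z)^2}.$$
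With $\eta_d=\eta(d\tau)$, these three functions $z$ are $(\eta_7/\eta_1)^4$, $(\eta_2\eta_{10})^4/(\eta_1\eta_5)^4$ and $(\eta_1\eta_2\eta_9\eta_{18})^2/(\eta_3\eta_6)^4$.

Let $X/\mathbb Z_p$ be the compactified moduli curve of elliptic curves with an embedding of $\mu_N$, and let $\omega$ be its Hodge bundle [DI]. Since $N\ge5$ and $p\nmid N$, the curve is smooth and proper with geometrically irreducible fibres. Its cuspidal divisor is étale over $\mathbb Z_p$. Meromorphic forms of weight $k$ with rational $q$-expansion are rational sections of $\omega^k$, and $\deg\omega=[SL_2(\mathbb Z):\Gamma_1(N)]/24$.

A *parameter* at a closed point $\xi\in X$ is a function $s$ such that $(p,s)$ is the maximal ideal. At a cuspidal point we always take $s$ to be an equation of the cuspidal divisor.

**Lemma 5.** *(a) $L(\tau^iF)=0$ for $0\le i<m$.*

*(b) The map $t:X\to\mathbb P^1_{\mathbb Z_p}$ is finite and flat, of degree prime to $p$, and $\operatorname{div}F=\rho\,t^*(\infty)$.*

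*(c) At each closed point $\xi$, the function $t$ is a unit times an integer power of a parameter $s$. Points with $t(\xi)=0$ are cuspidal. Points with $t(\xi)=\infty$ are cuspidal in types I and II. In type III they are not cuspidal, and $t=s^{-e}\cdot\text{unit}$.*

*Proof.* Since $t$ is invariant, $L$ kills $F(\gamma\tau)$ for all $\gamma\in\Gamma_1(N)$. These functions have the same span as the $\tau^iF$ with $i<m$. This gives (a).

Let $t$ have ramification index $\nu$ at a point of $X(\mathbb C)$. At a point $\tau_0$ of the upper half-plane, the solutions $(\tau-\tau_0)^iF$ show that the exponents of $L$ are $(\operatorname{ord}F+i)/\nu$. At a cusp, the solutions are the local expansion of $F$ times powers of a logarithm, so all exponents equal $(\operatorname{ord}F)/\nu$. Comparison with the table gives three facts over $\mathbb C$:

* $\operatorname{div}F=\rho\,t^*(\infty)$;
* $t$ is unramified except over $0$, $\infty$ and the roots of $P$;
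* in type III, $t$ vanishes at every cusp and all its poles have order $e$.

The $q$-expansions show that the divisors of $z$, $t$ and $F$ on $X$ have no vertical part. The components of the cuspidal divisor are disjoint, so $z$ is a morphism to $\mathbb P^1_{\mathbb Z_p}$. So is $t$, because $p\nmid N$. It is nonconstant on both fibres, hence finite. It is flat because both schemes are regular. The formula $\rho\deg t=(m-1)\deg\omega$ shows that $\deg t$ divides $24$, and divides $8$ if $N\in\{5,8,10\}$. This proves (b).

All of (c) is now clear except the last formula. Let $t(\xi)=\infty$ in type III. Suppose a geometric residue disc at $\xi$ contains $n\ge1$ poles of $t$. On this disc $1/t$ has Weierstrass degree $en$. Its derivative is nonzero modulo $p$, since $t=\pm q+\cdots$ is separable modulo $p$. The derivative therefore has at least $en-1$ zeros in the disc. As the roots of $P$ are units, the only ramification points in the disc are the poles. Thus $(e-1)n\ge en-1$, and $n=1$. So a local equation of the divisor $\frac1e t^*(\infty)$ is a parameter. ∎

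### 2.2. Rings and Frobenius lifts

Let $\mathcal O$ be the $p$-adic completion of $\mathbb Z_p((q))=\mathbb Z_p((t))$. Through $q$-expansions it contains the $p$-adic completions of the following local rings:

* $R$, of $X$ at the generic point of its special fibre;
* $R_\xi\subset R$, of $X$ at a closed point $\xi$;
* $S$, of $\mathbb Z_p[t]$ at $(p)$;
* $S_\infty\subset S$, of $\mathbb Z_p[1/t]$ at $(p,1/t)$.

The ring $R$ is finite étale over $S$, of degree $\deg t$. Both are stable under $\theta$.

A *lift* is a substitution $\varsigma:g(q)\mapsto g(q^p\beta)$ with $\beta\in1+p\mathcal O$. It is specified by an arbitrary choice of $\varsigma(t)\in t^p(1+p\mathcal O)$. By étaleness, any endomorphism of $R$ lifting the $p$-th power map is the restriction of the lift with the same value at $t$. Let $\sigma$ and $\sigma_0$ be the lifts with $\sigma(t)=t^p$ and $\sigma_0(q)=q^p$.

Adjoin a variable $\ell$, representing $\log q$, with $\theta\ell=\theta q/q$ and $\varsigma(\ell)=p\ell+\log\beta$. The constants of $\theta$ in $\mathcal O[1/p][\ell]$ are $\mathbb Q_p$. On row vectors over this ring put
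$$\phi_\varsigma(g_0,g_1,\dots)=(\varsigma g_0,\ p^{-1}\varsigma g_1,\ p^{-2}\varsigma g_2,\dots),\qquad\phi=\phi_\sigma .$$
Then $\theta\phi=p\phi\theta$. For two lifts, Taylor's formula gives
$$\phi_{\varsigma'}=\sum_{j\ge0}\frac{h^j}{j!}\,\phi_\varsigma\circ\theta^j,\qquad h=\log\frac{\varsigma'(t)}{\varsigma(t)}\in p\mathcal O.\tag{5}$$

We use three standard results.

**(K1)** *The Deligne–Tate lift* [K1, Chapter 3]. Division by the canonical subgroup lifts Frobenius on the ordinary locus, cusps included. It identifies $\omega$ with its pullback, raises Tate parameters to the $p$-th power, and acts on $q$-expansions as $\sigma_0$. Thus, at a cuspidal $\xi$, we have $\sigma_0(R_\xi)\subset R_\xi$ and $\sigma_0(s)\in s^p(1+pR_\xi)$. Also $\sigma_0(g)/g\in R_\xi^\times$ for any generator $g$ of $\omega^k$ at $\xi$.

**(K2)** *Crystalline Frobenius* [K2], [K1, Appendices 1–2]. Let $\xi$ be noncuspidal and $D=d/ds$. Let $H$ be the first de Rham cohomology of the universal elliptic curve over $R_\xi$, with connection $\nabla$. If $\varpi$ generates $\omega\subset H$, then $\varpi,\nabla_D\varpi$ is a basis of $H$.

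Each lift $\varsigma$ gives a $\varsigma$-linear map $\Phi_\varsigma$ on $H\otimes\mathcal O$. These maps satisfy (5), with $\nabla_\theta$ in place of $\theta$. If $\varsigma$ preserves $R_\xi$, then $\Phi_\varsigma$ preserves $H$, its determinant is $p$ times a unit, and $\Phi_\varsigma\varpi\in pH$.

The Tate curve gives a basis $\omega_{\rm can}$, $\eta_{\rm can}=\nabla_{q\,d/dq}\,\omega_{\rm can}$ of $H\otimes\mathcal O$ with
$$\nabla\eta_{\rm can}=0,\qquad\Phi_{\sigma_0}\omega_{\rm can}=p\,\omega_{\rm can},\qquad\Phi_{\sigma_0}\eta_{\rm can}=\eta_{\rm can}.$$

**(K3)** *Congruence of weights* [K1, Corollary 4.4.2]. If two modular forms on $X$ have $q$-expansions in $\mathcal O^\times$ that agree modulo $p^2$, then their weights agree modulo $p(p-1)$. After clearing denominators, the same holds for meromorphic forms.

At each closed point $\xi$, fix a parameter $s$ as in Lemma 5(c), and fix a lift $\varsigma$ preserving $R_\xi$ as follows. If $\xi$ is cuspidal, take $\varsigma=\sigma_0$. Otherwise take the lift with $\varsigma(s)=s^p$, which exists because $s$ is an étale coordinate. In both cases Lemma 5(c) gives
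$$\varsigma(t)/t^p\in1+pR_\xi.\tag{6}$$

**Lemma 6.** *Let $g\in\mathcal O^\times$ be the $q$-expansion of a generator of $\omega^{m-1}$ at $\xi$, and put $\mathbf g=g\cdot(1,\ell,\dots,\ell^{m-1})$. If $\xi$ is cuspidal, then $\mathbf g\in R_\xi\,\phi_\varsigma\mathbf g$. Otherwise*
$$\mathbf g\in\sum_{i<m}p^iR_\xi\,\phi_\varsigma(D^i\mathbf g).$$

*Proof.* We have $\phi_{\sigma_0}\mathbf g=(\sigma_0g/g)\mathbf g$, so the cuspidal case follows from (K1).

In the other case, define an $\mathcal O$-linear map $\pi$ on $H\otimes\mathcal O$ by $\pi(\omega_{\rm can})=(1,\ell)$ and $\pi(\eta_{\rm can})=(0,1)$. It commutes with differentiation, and $\pi\Phi_{\sigma_0}=p\phi_{\sigma_0}\pi$. By (5), also $\pi\Phi_\varsigma=p\phi_\varsigma\pi$.

By (K2), the elements $p^{-1}\Phi_\varsigma\varpi$ and $\Phi_\varsigma\nabla_D\varpi$ form a basis of $H$. Expand $\varpi$ in this basis and apply $\pi$. With $\mathbf f=\pi(\varpi)$ we get
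$$\mathbf f=\alpha\,\phi_\varsigma\mathbf f+p\alpha'\,\phi_\varsigma(D\mathbf f),\qquad\alpha,\alpha'\in R_\xi.\tag{7}$$
By the Leibniz rule, the assertion of the lemma does not depend on the generator. So (7) settles $m=2$.

For $m=3$, square (7) using the product $(x_0,x_1)(y_0,y_1)=(x_0y_0,\frac12(x_0y_1+x_1y_0),x_1y_1)$. This product is compatible with $D$ and $\phi_\varsigma$. Take $\mathbf g=\mathbf f^2$. The assertion follows from
$$2\mathbf f\,D\mathbf f=D\mathbf g,\qquad 2(D\mathbf f)^2=D^2\mathbf g-2\mathbf f\,D^2\mathbf f,\qquad D^2\mathbf f\in R_\xi\mathbf f+R_\xi D\mathbf f.\qquad∎$$

## 3. Proof of Theorem 1

We have $I_iI_j\subset I_{i+j}$, hence $\mathcal A_i\mathcal A_j\subset\mathcal A_{i+j}$. Also $\mathbb Z_p[[px]]\subset\mathcal A_0$. If $V\in\mathcal A_i$ and $x_0\in\mathbb Z_p$, then
$$V(x+x_0)\in\mathcal A_i,\qquad\frac{V(x)-V(x_0)}{x-x_0}\in\mathcal A_{i+1}.\tag{8}$$

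Put
$$\mathbf F=F\cdot(1,\ell,\dots,\ell^{m-1}),\qquad\mathbf F_j=\theta^j\mathbf F,\qquad\tilde{\mathbf F}=t\,C_0(\theta+1)\mathbf F.$$
By Lemma 5(a), $L\mathbf F=0$. Moreover
$$\mathbf F_i\in(\theta\ell)^i\,\partial_\ell^i\mathbf F+\sum_{j<i}\mathcal O\,\partial_\ell^j\mathbf F.\tag{9}$$
So the matrix $Y$ with rows $\mathbf F_0,\dots,\mathbf F_{m-1}$ has determinant in $\mathcal O^\times$. Its rows are linearly independent over $\mathcal O$, and so are their images under $\phi$. The free module $\mathcal V=\bigoplus_{i<m}S\,\mathbf F_i$ contains every $\mathbf F_j$.

**Step 1: finite points.** *If $t(\xi)\ne\infty$, then*
$$\mathbf F=\sum_{j\ge0}\mu_j\,\phi\mathbf F_j\qquad\text{with }\mu_j\in I_jR_\xi.\tag{10}$$

Indeed, $F$ generates $\omega^{m-1}$ at $\xi$, so Lemma 6 applies to $\mathbf g=\mathbf F$. If $\xi$ is noncuspidal, then $t$ is a unit there and $D=(Dt/t)\theta$, so $D^i\in\sum_{j\le i}R_\xi\theta^j$. In either case $\mathbf F\in\sum_{i<m}p^iR_\xi\,\phi_\varsigma\mathbf F_i$. Now express $\phi_\varsigma$ through $\phi$ by (5). By (6) we have $h^j/j!\in I_jR_\xi$, and (10) follows.

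In particular,
$$\mathbf F=\sum_{i<m}\lambda_i\,\phi\mathbf F_i,\qquad\lambda_0\in R,\quad\lambda_i\in pR\ \ (i\ge1).\tag{11}$$

**Step 2: descent.** *The $\lambda_i$ lie in $S$.*

Write $\theta Y=\Omega Y$ with $\Omega\in M_m(S)$. Differentiating (11) gives $Y=\Lambda\,\phi Y$, where $\Lambda\in GL_m(R[1/p])$ has first row $(\lambda_i)$. It satisfies
$$\theta\Lambda=\Omega\Lambda-p\Lambda\sigma(\Omega).$$
Let $\Lambda_1$ be the entrywise trace of $\Lambda$ from $R[1/p]$ to $S[1/p]$. The trace commutes with $\theta$, so $\Lambda_1$ satisfies the same equation. Hence $Z=\Lambda_1\Lambda^{-1}$ satisfies $\theta Z=\Omega Z-Z\Omega$, and $Z_0=Y^{-1}ZY$ has entries in $\mathbb Q_p$.

We have $\partial_\ell Y=YJ$ for a constant nilpotent matrix $J$ with a single Jordan block. Since $Z$ does not involve $\ell$, the matrix $Z_0$ commutes with $J$. It is therefore a polynomial in $J$.

Suppose that $Z_0$ is not scalar. As $m\le3$, we then have $J^{m-1}\in\mathbb Q_p[Z_0]$. So $YJ^{m-1}Y^{-1}$ has entries in $R[1/p]$. Its first row expresses $\partial_\ell^{m-1}\mathbf F$ in the basis $\mathbf F_i$. By (9), the last entry of this row is
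$$(\theta\ell)^{1-m}=\Big(\frac qt\frac{dt}{dq}\Big)^{m-1}\in\mathcal O^\times .$$
This meromorphic form of weight $2m-2\in\{2,4\}$ would thus lie in $R$. It would be congruent modulo $p^2$ to a form of weight $0$, contrary to (K3).

Therefore $\Lambda_1$ is a $\mathbb Q_p$-multiple of $\Lambda$. By (11) and (2),
$$\lambda_0\equiv F/\sigma F\equiv\sum_{k<p}A(k)t^k\pmod p.$$
So the trace of $\lambda_0$ is congruent to $(\deg t)\lambda_0$, which is a unit. The multiple is thus nonzero, and $\lambda_i\in S[1/p]\cap R=S$.

Since $S=\bigoplus_{k<p}t^k\sigma(S)$, there are unique $\mathbf G_k\in\mathcal V$ with
$$\mathbf F=\sum_{k=0}^{p-1}t^k\,\phi\mathbf G_k.\tag{12}$$

**Step 3: the affine line.** *For every $r\ge1$,*
$$\mathbf G_k\in\sum_jI_j\,\mathbb Z_p[t]\,\mathbf F_j+p^r\mathcal V\qquad\text{(finite sums)}.\tag{13}$$

Let $\mathcal T$ be the quotient of $\bigoplus_{i<m}(S/p^r)\,\phi\mathbf F_i$ by the $\mathbb Z_p[t]$-submodule generated by all $I_j\phi\mathbf F_j$. By Step 2, $\mathbf F$ has a class in $\mathcal T$. If $t(\xi)\ne\infty$, then $\mathcal O_{X,\xi}\otimes_{\mathbb Z_p[t]}S/p^r=R/p^r$, since both sides are the localization of $\mathcal O_{X,\xi}/p^r$ at $(p)$. So (10) says that the class of $\mathbf F$ vanishes in $\mathcal O_{X,\xi}\otimes\mathcal T$ for every such $\xi$.

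The morphism $t$ is faithfully flat, so the class vanishes in $\mathcal T$. Sorting the powers of $t$ by their residues modulo $p$ gives (13).

**Step 4: infinity.** Put $\mathcal L=\bigoplus_{i<m}S_\infty\mathbf F_i$ and $\mathcal L^+=\mathcal L+S_\infty\tilde{\mathbf F}$. *We claim that $\mathbf G_k\in\mathcal L^+$.*

The module $\mathcal L$ is $\theta$-stable because $t^{-2}P\in S_\infty^\times$. In particular $\mathcal L^+\subset t\mathcal L$. The equation $L\mathbf F=0$ gives $tC(\theta+1)\mathbf F\in\mathcal L$. In types I and II this means $\mathcal L^+=\mathcal L$. In type III it means $(\theta+1/e)\tilde{\mathbf F}\in\mathcal L$, and $\mathcal L^+$ has the basis $\mathbf F_0,\mathbf F_1,\tilde{\mathbf F}$. In all cases $\mathcal L^+$ is $\theta$-stable and has a basis containing $\mathbf F_0,\dots,\mathbf F_{\kappa-1}$.

Choose $\xi$ with $t(\xi)=\infty$. By (5) and (6),
$$\phi_\varsigma(tR_\xi\mathcal L^+)\subset t^pR_\xi\,\phi(\mathcal L^+).\tag{14}$$
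In types I and II we apply Lemma 6 to $\mathbf g=t\mathbf F$. In type III we apply it to $\mathbf g=s^{1-e}\mathbf F$, for which
$$D\mathbf g=s^{-e}(sD+1-e)\mathbf F,\qquad D^2\mathbf g=s^{-e-1}(sD-e)(sD+1-e)\mathbf F.$$
Here $sD=\alpha\theta$ with $\alpha\in-e+sR_\xi$. Hence
$$(sD-e)(sD+1-e)\mathbf F\in e^2C_0(\theta+1)\mathbf F+sR_\xi\mathcal L,$$
and so $\mathbf g$, $D\mathbf g$ and $D^2\mathbf g$ all lie in $tR_\xi\mathcal L^+$.

In every type, Lemma 6 and (14) now give $\mathbf g\in t^pR_\xi\,\phi(\mathcal L^+)$. Therefore $t^{-p}\mathbf F\in sR_\xi\,\phi(\mathcal L^+)$. By Step 2, the coordinates of $t^{-p}\mathbf F$ in the $\phi$-image of a basis of $\mathcal L^+$ lie in $S\cap sR_\xi$.

Faithful flatness modulo each $p^r$ gives $S\cap R_\xi=S_\infty$. Also $S_\infty=\mathbb Z_p\oplus t^{-1}S_\infty$, $t^{-1}\in sR_\xi$ and $\mathbb Z_p\cap sR_\xi=0$. Thus $S\cap sR_\xi=t^{-1}S_\infty$. The coordinates of $\mathbf F$ therefore lie in
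$$t^{p-1}S_\infty=\bigoplus_{k<p}t^k\sigma(S_\infty),$$
which proves the claim.

**Step 5: reduction to two terms.** Let
$$\mathcal W=\Big\{\sum_{j\ge0}(\alpha_j+\beta_jt)\mathbf F_j:\ \alpha_j,\beta_j\in I_j\Big\}\subset t\mathcal L .$$
This set is $p$-adically compact, because $I_j\to0$.

For $j\ge m$, the relation $\theta^{j-m}L\mathbf F=0$ gives $P\,\mathbf F_j\in\sum_{i<j}\mathbb Z[t]\mathbf F_i$. The quadratic $P$ has unit leading coefficient. In (13), divide the coefficient of $\mathbf F_j$ by $P$ with remainder, starting from the largest $j$ and ending at $j=m$. Since the ideals $I_j$ decrease, this yields
$$\mathbf G_k\in\mathcal W+\sum_{i<m}t^2\mathbb Z_p[t]\,\mathbf F_i+p^r\mathcal V .$$
Both $\mathbf G_k$ and $\mathcal W$ lie in $t\mathcal L$. Expanding coordinates in $(\mathbb Z/p^r)((1/t))$ shows that the middle term vanishes modulo $p^r$. So $\mathbf G_k\in\mathcal W+p^r\mathcal V$ for all $r$, and $\mathbf G_k\in\mathcal W$ by compactness. That is,
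$$\mathbf G_k=U_k(\theta)\mathbf F+tV_k(\theta+1)\mathbf F,\qquad U_k,V_k\in\mathcal A_0 .$$

The roots of $C_0$ lie in $\mathbb Z_p$. By (8) we can write $V_k=C_0W_k+V^\flat$, with $W_k\in\mathcal A_\kappa$ and $V^\flat\in\mathbb Z_p[x]$ of degree less than $\kappa$. Then
$$tV^\flat(\theta+1)\mathbf F=\mathbf G_k-U_k(\theta)\mathbf F-W_k(\theta)\tilde{\mathbf F}\in\mathcal L^+ .$$
The vectors $\mathbf F_0,\dots,\mathbf F_{\kappa-1}$ belong to a basis of $\mathcal L^+$, and $t\mathbb Z_p\cap S_\infty=0$. Hence $V^\flat=0$, and (12) becomes
$$\mathbf F=\sum_{k=0}^{p-1}t^k\,\phi\big(U_k(\theta)\mathbf F+W_k(\theta)\tilde{\mathbf F}\big).\tag{15}$$

**Step 6: coefficients.** The entries of (15) lie in $\mathbb Z_p[[t]][1/p][\ell]$. Embed this ring in $\mathbb Q_p[[t]][\log t]$ by $\ell=\log t+\log(\pm q/t)$, where $\pm q/t$ has constant term $1$. This respects $\theta$ and $\sigma$, with $\sigma(\log t)=p\log t$. Identify a vector $(g_i)$ with $\sum g_i\epsilon^i/i!$ modulo $\epsilon^m$.

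We have $L\sum_nA(n;\epsilon)t^{n+\epsilon}=\epsilon^mt^\epsilon$. A solution of $L$ in $\mathbb Q_p[[t]][\log t]$ is determined by its part of degree $0$ in $t$. Therefore
$$\mathbf F=\sum_nA(n;\epsilon)t^{n+\epsilon},\qquad\tilde{\mathbf F}=\sum_n\tilde A(n;\epsilon)t^{n+\epsilon}.$$
The operator $\theta$ multiplies $t^{n+\epsilon}$ by $n+\epsilon$, and $\phi$ sends $f(\epsilon)t^{n+\epsilon}$ to $f(\epsilon/p)t^{pn+\epsilon}$. Comparing coefficients in (15), and replacing $\epsilon$ by $p\epsilon$, gives (4). ∎

## 4. Proofs of Corollary 2 and Theorem 3

Let $v(n;\epsilon)=(A(n;\epsilon),\tilde A(n;\epsilon))^T$ and $v(n)=v(n;0)$. Let $M_k(x)$ be the $2\times2$ matrix with first row $\mathbf r_k=(U_k,W_k)$ and second row
$$C_0(px+k)\,\mathbf r_{k-1}\quad(k\ge1),\qquad\frac{Q(px)\,\mathbf r_0-(px+1)^m\,\mathbf r_1}{(C/C_0)(px)}\quad(k=0).$$
The denominator is a unit of $\mathbb Z_p[[px]]$. So the first column of $M_k$ has entries in $\mathcal A_0$ and the second has entries in $\mathcal A_\kappa$. Theorem 1 and the recurrence give
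$$v(pn+k;p\epsilon)\equiv M_k(n+\epsilon)\,v(n;\epsilon)\pmod{\epsilon^m}.\tag{16}$$
Write $(U_*,W_*)$ for the second row of $M_0$. The case $n=k=0$ of (16) shows that $x^m\mid U_*$. Thus
$$\tilde A(pn)=U_*(n)A(n)+W_*(n)\tilde A(n),\qquad U_*\in x^m\mathcal A_m,\quad W_*\in\mathcal A_\kappa.\tag{17}$$

**Proof of Corollary 2.** We have $v_p(\tilde A(n))\ge\kappa\,v_p(n)$. In types I and II this holds by definition. In type III it follows from (17) by induction on $v_p(n)$.

Apply Theorem 1 with $p^{r-1}n$ in place of $n$. Each omitted term is an element of $I_j=p^j\mathbb Z_p$ times a multiple of $p^{j(r-1)}$. ∎

**Proof of Theorem 3(i).** Write $[u,v]=u_1v_2-u_2v_1$. For a linear form $\lambda(u)=\lambda_1u_1+\lambda_2u_2$ we have
$$\lambda(u^*)\,u-\lambda(u)\,u^*=[u,u^*]\,(\lambda_2,-\lambda_1)^T.\tag{18}$$
Put $y=p^rn$, $v=v(k)$, $v'=\partial_\epsilon v(k;0)$ and $v^*=v(k+y)$. We claim that, for all $k,n,r\ge0$,
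$$[v,v']\in\mathbb Z_p,\qquad p^r\mid[v,v^*],\qquad[v,v^*]\,v\equiv y\,[v,v']\,v^*\pmod{p^{2r}}.\tag{19}$$

Let $u,u',u^*$ be the corresponding vectors for $\bar k$ and $y/p$, the last being defined when $r\ge1$. With $k_0=k-p\bar k$, put $M=M_{k_0}(\bar k)$ and $\dot M=p^{-1}M_{k_0}'(\bar k)$. Both matrices are integral. The second column of $M$ is divisible by $p^2$, so $p^2\mid\det M$. The second column of $\dot M$ is divisible by $p$. By (16) and $I_2=p^2\mathbb Z_p$,
$$v=Mu,\qquad v'=\dot Mu+p^{-1}Mu',\qquad v^*\equiv(M+y\dot M)u^*\pmod{p^{2r}}.\tag{20}$$
Put $\lambda(\cdot)=[Mu,\dot M\,\cdot\,]$, so that $p\mid\lambda_2$. Then
$$[v,v']=\lambda(u)+p^{-1}\det M\,[u,u'],\qquad[v,v^*]\equiv\det M\,[u,u^*]+y\lambda(u^*)\pmod{p^{2r}}.$$
The first assertion of (19) follows by induction on $k$, since $v'=0$ for $k=0$. The other two are then trivial for $r=0$, and the second follows by induction on $r$. For the third, (18) gives, modulo $p^{2r}$,
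$$[v,v^*]v-y[v,v']v^*\equiv\det M\cdot M\Big([u,u^*]u-\frac yp[u,u']u^*\Big)+y\,[u,u^*]\,M\binom{\lambda_2}{-\lambda_1}.$$
By induction the first term has valuation at least $2+2(r-1)$. The second has valuation at least $r+(r-1)+1$. This proves (19).

Now let $r\ge1$. Let $\mu$ and $\dot\mu$ be the first rows of $M$ and $\dot M$, so $p^2\mid\mu_2$ and $p\mid\dot\mu_2$. From (20),
$$E(k)=\dot\mu(u)u_1+p^{-1}\mu_2[u,u'],\qquad\mathcal D\equiv\mu_2[u,u^*]+y\,\dot\mu(u^*)u_1\pmod{p^{2r}}.$$
So $E(k)\in\mathbb Z_p$ and $p^r\mid\mathcal D$. Finally, by (18) and (19),
$$u_1\mathcal D-yE(k)u_1^*\equiv\mu_2\Big([u,u^*]u_1-\frac yp[u,u']u_1^*\Big)+y\,u_1\dot\mu_2[u,u^*]\equiv0\pmod{p^{2r}}.\qquad∎$$

**Proof of Theorem 3(ii).** Here $m=\kappa=3$ and $I_3=p^3\mathbb Z_p$. If $p\nmid A(k)$, let $f_k(\epsilon)$ be the Taylor polynomial of degree at most $2$ of $\tilde A(k;\epsilon)/A(k;\epsilon)$. Along with the theorem we prove that, for such $k$ and $y=p^rn$ with $r\ge0$,
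$$f_k\in\mathbb Z_p[\epsilon],\qquad\tilde A(k+y)\equiv f_k(y)A(k+y)\pmod{p^{3r}}.\tag{21}$$
Note that $f_0=0$, and that $p\nmid A(k)$ implies $p\nmid A(\bar k)$ by (2).

Suppose that $p\nmid A(\bar k)$ and that $f_{\bar k}$ is integral. Put
$$G(\epsilon)=M_{k_0}(\bar k+\epsilon/p)\binom1{f_{\bar k}(\epsilon/p)}.$$
By (16), $G\equiv v(k;\epsilon)/A(\bar k;\epsilon/p)$ modulo $\epsilon^3$. The coefficient of $\epsilon^j$ in $G$ has valuation at least $\min(0,3-j)$. So the truncation $G^\flat$ of $G$ to degree $2$ is integral, and $G(y)\equiv G^\flat(y)\pmod{p^{3r}}$ for $r\ge1$.

If also $p\nmid A(k)$, then $G_1^\flat(0)$ is a unit and $f_k\equiv G_2^\flat/G_1^\flat\pmod{\epsilon^3}$. This proves the integrality in (21) by induction on $k$.

The congruence in (21) is trivial for $r=0$. Assume it for $r-1$. Since $p^3$ divides the second column of $M_{k_0}$,
$$v(k+y)=M_{k_0}(\bar k+y/p)\,v(\bar k+y/p)\equiv A(\bar k+y/p)\,G^\flat(y)\pmod{p^{3r}}.$$
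The first component is the assertion of the theorem. If $p\nmid A(k)$, then $G_2^\flat(y)\equiv f_k(y)G_1^\flat(y)\pmod{p^{3r}}$, which gives (21) for $r$. ∎

## 5. Proof of Theorem 4

### 5.1. Upper bounds

Consider the module of all sequences $U(n)A(n)+W(n)\tilde A(n)$ modulo $p^r$, with $U\in\mathcal A_0$ and $W\in\mathcal A_\kappa$. By (16) it is stable under $n\mapsto pn+k$. So any generating set containing $A$ is a linear $p$-scheme.

In the basis of falling factorials, the module is the sum of the cyclic modules
$$I_j\cdot j!\binom njA(n),\qquad I_{j+\kappa}\cdot j!\binom nj\tilde A(n)\qquad(j\ge0).$$
If $\kappa\le r<p$, then $I_r=p^r\mathbb Z_p$, and at most $r+(r-\kappa)$ of them are nonzero.

In general, for $l\ge j\ge2$,
$$v_p\Big(\frac{j!\,p^l}{l!}\Big)=l-v_p((l-j)!)-v_p\binom lj\ge l-\frac{l-j}2-\log_pl\ge j-\log_pj .$$
A nonzero module with $j\ge2$ therefore has $j-\log_pj\le r-1$. This forces $j\le2r$, and then $j\le r-1+\log_p(2r)$. The last bound also holds for $j=0,1$, since $r\ge2$. This proves (i).

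### 5.2. Two lemmas

**Lemma 7.** *For good $p\ge5$ there is $\gamma\in\mathbb Z_p^\times$ with $\tilde A(pn)\equiv\gamma p^\kappa\tilde A(n)\pmod{p^{\kappa+1}}$ for all $n\ge0$.*

*Proof.* The congruence holds for some $\gamma\in\mathbb Z_p$: by (2) in types I and II, and by (17) in type III. Taking $n=1$, it suffices to show that $v_p(A(p-1))=m-\kappa$.

The polynomial $K_k(x)=((x+1)\cdots(x+k))^mA(k;x)$ is a tridiagonal determinant. Its diagonal entries are $Q(x+i)$ for $0\le i<k$, and its off-diagonal products are $(x+i)^mC(x+i)$ for $1\le i<k$. Since $Q(-1-x)=(-1)^mQ(x)$ and $x^mC(x)$ is even, reversing the order of rows and columns gives $K_k(x)=\pm K_k(-k-x)$. Hence $K_{p-1}(1)\equiv\pm K_{p-1}(0)\pmod p$.

The Casoratian identity for the recurrence reads
$$K_{p-1}(0)K_{p-1}(1)-K_p(0)K_{p-2}(1)=\prod_{i=1}^{p-1}i^mC(i).$$
Here $K_p(0)=p!^mA(p)$ is divisible by $p^m$. The right side has valuation $0$ in types I and II, and $2$ in type III. So $K_{p-1}(0)K_{p-1}(1)$ has that same valuation. Its two factors are congruent up to sign modulo $p$, so each has valuation $0$ or $1$ respectively. ∎

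Let $B(k;y)$, for $k\ge0$, satisfy the same recurrence as $A(k;y)$ at all indices $k\ge1$, with
$$B(0;y)=0,\qquad B(1;y)=-\frac{(C/C_0)(y)}{(y+1)^m}.$$
Note that $B(1;0)\ne0$. For integers $y,k\ge0$, induction on $k$ gives the transfer formula (compare [PM])
$$A(y+k)=A(k;y)A(y)+B(k;y)\tilde A(y).\tag{22}$$

**Lemma 8.** *Each of the following two families of sequences is linearly independent over $\mathbb Q$:*

*(a) $n\mapsto n^jA(n)$ and $n\mapsto n^j\tilde A(n)$, for $j\ge0$;*

*(b) $k\mapsto[y^j]A(k;y)$ and $k\mapsto[y^j]B(k;y)$, for $j\ge0$.*

*Proof.* (a) A relation gives a nonzero operator $U(\theta)+tV(\theta)$, with polynomials $U,V$, that kills $F$. It has at most one singular point in $\mathbb C^\times$. So all analytic continuations of $F$ are holomorphic at one of the roots of $P$. But these continuations span the solutions of $L$, by the proof of Lemma 5(a). The table of exponents shows that $L$ has a nonholomorphic solution at each root, a contradiction.

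(b) A nontrivial relation says that $\operatorname{Res}_{y=0}Z(k;y)=0$ for all $k$, where
$$Z(k;y)=\alpha(y)A(k;y)+\beta(y)B(k;y)$$
and $\alpha,\beta\in y^{-1}\mathbb Q[y^{-1}]$ are not both zero. Let $d+1$ be the larger of their pole orders. For $0\le i\le d$ put
$$\Psi_i=\operatorname{Res}_{y=0}\ y^i\sum_{k\ge0}Z(k;y)t^{k+y}\in\mathbb Q[[t]][\log t].$$
The relation becomes
$$\sum_{i=0}^d\frac{(-\log t)^i}{i!}\Psi_i=0.\tag{23}$$
By the recurrence, $L\Psi_i$ is a combination of $\log^jt$ and $t\log^jt$ with $j\le d-i$. So every $\Psi_i$ is killed by the Fuchsian operator $(\theta(\theta-1))^{d+1}L$. In particular, the $\Psi_i$ converge near $0$ and continue analytically.

The leading coefficient of this operator has a simple zero at each root of $P$. Its holomorphic solutions there have codimension at most $1$, so the local monodromy minus the identity has rank at most $1$. Continue (23) along any path to a neighbourhood of a root. The variations of the $\Psi_i$ around that root are constant multiples of a single function, while $\log t$ has no variation. By (23), all these variations vanish.

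The power series $\Psi_d$ is thus single-valued and of moderate growth, hence rational. Since $L\Psi_d$ is a polynomial and $L$ has no negative exponent at a finite point, $\Psi_d$ is a polynomial. Its coefficients form a nontrivial combination of $A(k;0)$ and $B(k;0)$, so they are not all zero. But $C(k)\ne0$ for $k\ge1$, so the recurrence run backwards shows that a finitely supported solution is zero. This is a contradiction. ∎

### 5.3. The lower bound

Fix $r\ge\kappa$ and let $p>r$ be a large good prime. Let $\mathcal M$ be the $\mathbb Z/p^r$-span of the states of any linear $p$-scheme. It contains $n\mapsto A(pn+k)$ for $0\le k<p$.

For these $k$, both $A(k;y)$ and $B(k;y)$ lie in $\mathbb Z_p[[y]]$. Put $y=pn$ in (22) and use Lemma 7. Modulo $p^r$, this expresses each $A(pn+k)$ as a combination of the $2r-\kappa$ sequences
$$(pn)^jA(pn)\quad(j<r),\qquad(pn)^j\tilde A(pn)\quad(j<r-\kappa),\tag{24}$$
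with coefficients $[y^j]A(k;y)$ and $[y^j]B(k;y)$. These rational numbers do not depend on $p$. By Lemma 8(b), some fixed set of $2r-\kappa$ values of $k$ gives a nonzero determinant. For large $p$ these values are less than $p$ and the determinant is a $p$-adic unit. Then $\mathcal M$ contains all the sequences (24).

Multiply them by suitable powers of $p$, and use (2) and Lemma 7. We find that $\mathcal M$ contains
$$p^{r-1}n^jA(n)\quad(j<r),\qquad p^{r-1}n^j\tilde A(n)\quad(j<r-\kappa).$$
By Lemma 8(a), these are linearly independent over $\mathbb F_p$ for large $p$. So the finite abelian group $\mathcal M$ contains $(\mathbb Z/p)^{2r-\kappa}$, and it needs at least $2r-\kappa$ generators. Together with (i), this proves (ii). ∎

## References

[AO] B. Alinquant and R. Osburn, *On sporadic sequences*, Monatsh. Math.

[Be1] F. Beukers, *$p$-Linear schemes for sequences modulo $p^r$*, arXiv:2211.15240.

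[Be2] F. Beukers, *Supercongruences using modular forms*, arXiv:2403.03301.

[BTY] F. Beukers, W.-L. Tsai and D. Ye, *Lucas congruences using modular forms*, arXiv:2408.16616.

[BV] S. Bloch and M. Vlasenko, *Gamma functions, monodromy and Frobenius constants*, arXiv:1908.07501.

[C1] S. Cooper, *Sporadic sequences, modular forms and new series for $1/\pi$*, Ramanujan J. 29 (2012), 163–183.

[C2] S. Cooper, *Apéry-like sequences defined by four-term recurrence relations*, arXiv:2302.00757.

[DI] F. Diamond and J. Im, *Modular forms and modular curves*, CMS Conf. Proc. 17 (1995), 39–133.

[Dw] B. Dwork, *On the Boyarsky principle*, Amer. J. Math. 105 (1983), 115–156.

[Ge] I. Gessel, *Some congruences for Apéry numbers*, J. Number Theory 14 (1982), 362–368.

[K1] N. Katz, *$p$-adic properties of modular schemes and modular forms*, Lecture Notes in Math. 350 (1973), 69–190.

[K2] N. Katz, *Travaux de Dwork*, Séminaire Bourbaki, exposé 409, Lecture Notes in Math. 317 (1973).

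[KT] K. Kedlaya and J. Tuitman, *Effective convergence bounds for Frobenius structures on connections*, Rend. Semin. Mat. Univ. Padova 128 (2012).

[Li] J.-C. Liu, *An extension of Gauss congruences for Apéry numbers*, preprint, 2024.

[MS] A. Malik and A. Straub, *Divisibility properties of sporadic Apéry-like numbers*, Res. Number Theory 2 (2016), article 5.

[PM] S. Pineda Montoya, *Higher Gessel–Lucas congruences and logarithmic columns for the fifteen sporadic Apéry-like sequences*, arXiv:2612.16252.

[Sh] A. Shvets, *Linear-exponent bounds for the automatic complexity of rational diagonals modulo prime powers*, arXiv:2611.01481.

[St] A. Straub, *Gessel–Lucas congruences for sporadic sequences*, arXiv:2301.12248.

[SvS] K. Samol and D. van Straten, *Dwork congruences and reflexive polytopes*, Ann. Math. Québec 39 (2015), 185–203.

[Za] D. Zagier, *Integral solutions of Apéry-like recurrence equations*, CRM Proc. Lecture Notes 47 (2009), 349–366.
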